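\documentclass{amsart}
\title{Regular and Projective Summands of the Saxl Square}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{xcolor}
\usepackage{ytableau}
\usepackage{hyperref}

\definecolor{ca}{HTML}{f6c177}
\definecolor{cb}{HTML}{9ccfd8}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Stab}{\mathrm{Stab}}

\begin{document}
\begin{abstract}
Write $\rho_n=(n,n-1,\ldots,1)$ for the staircase partition, and $N$ for its size. We prove that over every field, $S^{\rho_n}\otimes S^{\rho_n}\otimes M^{\mu}$ contains the regular representation of $S_N$, where $M^\mu$ is the permutation module of a partition $\mu$ with only two parts. This number of parts is optimal. We also prove a version, with $O(\log N)$ parts, for any two Specht modules whose diagrams fit in a square of side $O(\sqrt N)$. Finally, for every prime $p$, we show that the third factor is unnecessary for all but an exponentially small proportion of the projective indecomposable modules in characteristic $p$.
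\end{abstract}
\maketitle

\section{Introduction}
\noindent
We keep the notation of the abstract. Saxl's conjecture, which grew out of work on the Steinberg character \cite{HSTZ} and is recorded in \cite{PPV}, says that $S^{\rho_n}\otimes S^{\rho_n}$ contains every irreducible complex representation of $S_N$. Luo and Sellke \cite{LS} proved the corresponding statement for the fourth power when $n$ is large, and Harman and Ryba \cite{HR} proved it for the cube. The conjecture itself was recently proved by OpenAI \cite{OAI}; see Slonim's exposition \cite{Slonim}. That proof uses semisimplicity, and much less is known in positive characteristic. There the natural question is which projective indecomposable modules are direct summands. Bessenrodt, Bowman and Sutton \cite{BBS} conjectured that in characteristic $2$ all of them are summands of $S^{\rho_n}\otimes S^{\rho_n}$. Harman and Ryba proved this after tensoring with a third copy of $S^{\rho_n}$, a module of dimension $(N!)^{1/2+o(1)}$. We show that a third factor of dimension less than $2^N$ yields the whole regular representation, in every characteristic.

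\begin{theorem}\label{thm:main}
Let $n\geq 2$ and $\mu=\left(\lfloor (n+1)^2/4\rfloor,\lfloor n^2/4\rfloor\right)$. Over any field, the restriction of $S^{\rho_n}\otimes S^{\rho_n}$ to $S_{\mu_1}\times S_{\mu_2}$ has the regular representation as a direct summand. Hence the regular representation of $S_N$ is a direct summand of $S^{\rho_n}\otimes S^{\rho_n}\otimes M^\mu$.
\end{theorem}

\noindent
The subgroup $S_{\mu_1}\times S_{\mu_2}$ is maximal in $S_N$, and it cannot be replaced by $S_N$, because $(\dim S^{\rho_n})^2<N!$. The arguments of \cite{HR} are specific to staircases. Ours applies to any two shapes, of any size.

\begin{theorem}\label{thm:general}
There is an absolute constant $C$ with the following property. Let $\alpha$ and $\beta$ be partitions of an integer $N\geq2$, each with at most $L$ rows and at most $L$ columns. Then there is a partition $\mu$ of $N$ with at most $C(L^2/N)^2\log N$ parts such that, over any field, the regular representation of $S_N$ is a direct summand of $S^\alpha\otimes S^\beta\otimes M^\mu$.
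\end{theorem}

\noindent
If $L=N^{1/2+o(1)}$, which holds for almost all pairs of partitions under both the uniform and the Plancherel measure, then $\dim M^\mu=(N!)^{o(1)}$. Our last result removes the third factor in an explicit range. We write $P^\lambda$ for the projective cover of the simple module $D^\lambda$.

\begin{theorem}\label{thm:modular}
There is an absolute constant $C$ with the following property. Let $p$ be a prime and let $\lambda$ be a $p$-regular partition of $N=|\rho_n|$ whose first $\lceil CpN^{1/3}\rceil$ rows contain at most $N/30$ boxes. Then in characteristic $p$, the module $P^\lambda$ is a direct summand of $S^{\rho_n}\otimes S^{\rho_n}$. For fixed $p$ and large $n$, this covers all but a proportion $e^{-\sqrt N/35}$ of the $p$-regular partitions of $N$.
\end{theorem}

\noindent
For odd $p$ and large $n$ the module $S^{\rho_n}$ is not projective, so the method of \cite{BBS} and \cite{HR} is unavailable. For $p=2$ we fall short of the full conjecture of \cite{BBS}. We first prove Theorems \ref{thm:main} and \ref{thm:general} from a combinatorial rigidity lemma, and then combine that lemma with modular branching rules to prove Theorem \ref{thm:modular}.

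\section{Regular Summands using Combinatorics}
\noindent
We work over an arbitrary field $\Bbbk$, and to begin with $N$ is arbitrary. As in \cite{Ikenmeyer} and \cite{OAI}, we study the tensor product of two polytabloids. What differs is the relative position of the two tableaux. A \emph{diagram} is a finite subset of $\mathbb{Z}^2$, where the cell $(x,y)$ lies in column $x$ and row $y$. It has \emph{shape} $\alpha$ if reordering its rows and its columns turns it into the Young diagram of $\alpha$.

\begin{definition}
A \emph{matching} is a bijection $\pi:Y\to Y'$ between two diagrams. For $z\in Y$ we write $z=(x(z),y(z))$ and $\pi(z)=(u(z),v(z))$, and we call $q(z)=(y(z),v(z))$ the \emph{label} of $z$. A permutation $h$ of $Y$ is \emph{admissible} if
\[
z\mapsto (x(z),y(hz))\qquad\text{and}\qquad z\mapsto (u(z),v(hz))
\]
are bijections from $Y$ onto $Y$ and $Y'$ respectively.
\end{definition}

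\noindent
The group $\Sym(Y)$ acts on functions on $Y$, which we call \emph{words}, by $gw=w\circ g^{-1}$. We identify a tensor product of two words with a single word taking pairs as values, and define a formal linear combination of words by
\[
X_\pi=\Big(\sum_{c\in\Stab(x)}\mathrm{sgn}(c)\,cy\Big)\otimes\Big(\sum_{c'\in\Stab(u)}\mathrm{sgn}(c')\,c'v\Big).
\]
If $Y$ and $Y'$ have shapes $\alpha$ and $\beta$, then the rearrangements of $y$ and $v$ are tabloids and the two sums are polytabloids, so $X_\pi\in S^\alpha\otimes S^\beta$. Write $X(w)$ for the coefficient of a word $w$ in a vector $X$. Then $X_\pi(q)=1$. More generally, $X_\pi(q\circ h)$ is $\pm1$ if $h$ is admissible and $0$ otherwise.

\begin{definition}
Let $H(x,y)=(2x+y,\,x+y)$, an automorphism of $\mathbb{Z}^2$. A colouring $\kappa$ of $Y$ is \emph{adapted} to $\pi$ if for each colour there are a sign $\varepsilon$ and a vector $\tau\in\mathbb{Z}^2$ such that $\pi(z)=\varepsilon Hz+\tau$ for all $z$ of that colour.
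\end{definition}

\noindent
The next lemma is the basis of all three theorems. Its use of a sum of squares whose unwanted cross terms cancel is modelled on Strassen's degeneration of the matrix multiplication tensor \cite{Strassen}.

\begin{lemma}\label{lem:rigid}
Let $\kappa$ be adapted to $\pi$. Then distinct cells of the same colour have distinct labels, and the only admissible permutation in $\Stab(\kappa)$ is the identity.
\end{lemma}

\begin{proof}
On a colour class with data $\varepsilon,\tau$ we have
\[
u-v-\varepsilon x=\tau_1-\tau_2,\qquad v-\varepsilon x-\varepsilon y=\tau_2.
\]
The second equation recovers $x$ from the label, which proves the first claim. For two cells $z,z'$ of this colour, put
\[
\Phi(z,z')=\big(u(z)-v(z')-\varepsilon x(z)-\tau_1+\tau_2\big)^2+\big(v(z')-\varepsilon x(z)-\varepsilon y(z')-\tau_2\big)^2\in\mathbb{Z}.
\]
When we expand, the terms in $x(z)v(z')$ cancel. A cell determines its own $\varepsilon$ and $\tau$, so there are functions $f,f'$ on $Y$ such that, for all pairs of cells of equal colour,
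\[
\Phi(z,z')=2x(z)y(z')-2u(z)v(z')+f(z)+f'(z').
\]
If $h\in\Stab(\kappa)$ is admissible, it follows that
\[
\sum_{z\in Y}\Phi(z,hz)=2\sum_{(x,y)\in Y}xy-2\sum_{(u,v)\in Y'}uv+\sum_{z\in Y}\big(f(z)+f'(z)\big).
\]
The right side does not involve $h$, and the left side is zero for $h=1$. Hence every $\Phi(z,hz)$ is zero. This gives $v(hz)=v(z)$ and then $y(hz)=y(z)$, so $hz=z$ by the first claim.
\end{proof}

\begin{corollary}\label{cor:regular}
Suppose that a matching between diagrams of shapes $\alpha$ and $\beta$ has an adapted colouring whose classes have sizes $\mu_1,\mu_2,\ldots$. Then $\Bbbk S_\mu$ is a direct summand of the restriction of $S^\alpha\otimes S^\beta$ to the Young subgroup $S_\mu$, and $\Bbbk S_N$ is a direct summand of $S^\alpha\otimes S^\beta\otimes M^\mu$.
\end{corollary}

\begin{proof}
Identify $S_\mu$ with $\Stab(\kappa)$. For $g,g'\in S_\mu$, the coefficient of $g'q$ in $gX_\pi$ is $X_\pi(g^{-1}g'q)$. By Lemma \ref{lem:rigid}, this is $1$ if $g=g'$ and $0$ otherwise. So the vectors $gX_\pi$ span a copy of $\Bbbk S_\mu$, which is a summand because it is injective. Inducing to $S_N$ gives the second statement.
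\end{proof}

\noindent \emph{Proof of Theorem \ref{thm:main}:}
The diagrams
\[
Y=\{(x,y): x,y\geq0,\ x+y\leq n-1\},\qquad Y'=\{(u,v):0\leq v\leq u\leq n-1\}
\]
both have shape $\rho_n$. Define
\[
\pi(x,y)=\begin{cases}H(x,y)&\text{if }2x+y\leq n-1,\\ (2n-1,\,n-1)-H(x,y)&\text{if }2x+y\geq n.\end{cases}
\]
The first part of $Y$ is cut out by $x\geq0$, $y\geq0$ and $2x+y\leq n-1$. These conditions become $v\leq u$, $u\leq 2v$ and $u\leq n-1$. The second part is cut out by $y\geq0$, $x+y\leq n-1$ and $2x+y\geq n$. These become $u>2v$, $v\geq0$ and $u\leq n-1$. The two images partition $Y'$, so $\pi$ is a matching, and the two cases give an adapted colouring. The first class has $n+(n-2)+(n-4)+\cdots=\mu_1$ cells. Now apply Corollary \ref{cor:regular}. \hfill $\square$

\begin{example}
For $n=4$ the matching is shown below, with $Y$ on the left, $Y'$ on the right, and row $0$ at the top. Cells with equal entries are matched, and $\mu=(6,4)$.
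\end{example}
\begin{center}
\begin{ytableau}
*(ca)1&*(ca)2&*(cb)3&*(cb)4\\
*(ca)5&*(ca)6&*(cb)7\\
*(ca)8&*(cb)9\\
*(ca)10
\end{ytableau}
\qquad\qquad
\begin{ytableau}
*(ca)1&*(cb)4&*(cb)7&*(cb)9\\
\none&*(ca)5&*(ca)2&*(cb)3\\
\none&\none&*(ca)8&*(ca)6\\
\none&\none&\none&*(ca)10
\end{ytableau}
\end{center}

\medskip
\noindent
For general shapes we must cut $HY$ into few pieces and translate them to form $Y'$. This is an easy finite relative of Laczkovich's circle squaring \cite{Laczkovich}. We use random translations, as in Alon and Roichman \cite{AR}.

\medskip
\noindent \emph{Proof of Theorem \ref{thm:general}:}
Let $Y,Y'\subseteq\{0,\ldots,L-1\}^2$ be the Young diagrams of $\alpha$ and $\beta$. The images $P$ and $Q$ of $HY$ and $Y'$ in $G=(\mathbb{Z}/L)^2$ both have density $\delta=N/L^2$. Choose $t_1,\ldots,t_m\in G$ independently and uniformly, and consider the following conditions.
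\begin{enumerate}
\item For each nontrivial complex character $\chi$ of $G$, we have $|\sum_i\chi(t_i)|\leq\delta m/8$.
\item For each $z\in P$, at least $7\delta m/8$ indices $i$ satisfy $z+t_i\in Q$. For each $z\in Q$, at least $7\delta m/8$ indices satisfy $z-t_i\in P$.
\end{enumerate}
These are at most $3L^2$ events, and by Hoeffding's inequality each fails with probability at most $4e^{-\delta^2m/256}$. So all of them hold for some choice with $m=O(\delta^{-2}\log L)$. We may assume that $L\leq N$.

Join $z\in P$ to $z+t_i$ whenever the latter lies in $Q$, and write $\Gamma(S)$ for the set of neighbours of a set $S$. Suppose that this bipartite graph has no perfect matching. By Hall's theorem some $S\subseteq P$ has $|\Gamma(S)|<|S|$. Then $S'=Q\setminus\Gamma(S)$ satisfies $|\Gamma(S')|\leq N-|S|<|S'|$, and so $|\Gamma(S)|+|\Gamma(S')|<N$. Replacing $S$ by $S'$ if necessary, we may assume that $|\Gamma(S)|<N/2$. Bound the number of edges at $S$ from below by (2), and from above by (1) and Parseval's identity:
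\[
\frac{7\delta m}{8}|S|\ \leq\ \frac{m|S||\Gamma(S)|}{L^2}+\frac{\delta m}{8}\sqrt{|S||\Gamma(S)|}\ <\ \frac{5\delta m}{8}|S|.
\]
This is a contradiction. Hence there is a matching $\pi:Y\to Y'$ such that every $\pi(z)-Hz$ is congruent to some $t_i$. These differences lie in $(-3L,L)\times(-2L,L)$, so they take at most $12m$ values. Colour $z$ by $\pi(z)-Hz$ and apply Corollary \ref{cor:regular}. \hfill $\square$

\section{Projective Summands using Modular Representation Theory}
\noindent
Now let $\Bbbk$ have characteristic $p$. To a matching $\pi$ we attach the element
\[
\theta_\pi=\sum_{g\in\Sym(Y)}X_\pi(gq)\,g\ \in\ \Bbbk\,\Sym(Y).
\]
We will see that $P^\lambda$ is a summand of the tensor product whenever $\theta_\pi D^\lambda\neq0$. The plan is to choose $\pi$ so that $\theta_\pi$ is a product of small commuting factors which together leave a fixed fraction of the letters untouched, and then to test the factors one at a time. We begin with the published results that we need. The residue of a box is its column number minus its row number, modulo $p$.

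\begin{lemma}[See \cite{James} for (1) and (2), and \cite{Kleshchev} for (3)]\label{lem:facts}
\
\begin{enumerate}
\item For $p$-regular $\nu$, the simple module $D^\nu$ is a quotient of $S^\nu$. A module induced from $S^\nu$ to a larger symmetric group is filtered by Specht modules $S^\gamma$ with $\gamma\supseteq\nu$. If $D^\lambda$ is a composition factor of $S^\gamma$, then $\lambda$ dominates $\gamma$.
\item If $\sigma$ is a $p$-core, then $S^\sigma=D^\sigma$. If $\mathbf r$ and $\mathbf c$ are the row symmetrizer and column antisymmetrizer of a $\sigma$-tableau, then $\mathbf{cr}\,S^\sigma\neq0$, since $(\mathbf{cr})^2$ is $\mathbf{cr}$ times the product of the hook lengths.
\item Let $A$ be a removable box of a $p$-regular partition $\nu$, such that $\nu\setminus A$ is $p$-regular and no addable box above $A$ has the residue of $A$. Then $D^{\nu\setminus A}$ is a composition factor of the restriction of $D^\nu$ to $S_{|\nu|-1}$.
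\end{enumerate}
\end{lemma}

\noindent
Let $\sigma_j$ be the partition in which each of $j,j-1,\ldots,1$ occurs $p-1$ times. It is a $p$-core.

\begin{lemma}\label{lem:branch}
Let $\nu$ be $p$-regular.
\begin{enumerate}
\item If $\nu$ has at least $(p-1)j$ rows, then $S^{\sigma_j}$ is a composition factor of the restriction of $D^\nu$ to $S_{|\sigma_j|}$.
\item If $D^\eta$ is a submodule of a restriction of $D^\nu$, then $\eta_1+\cdots+\eta_i\leq\nu_1+\cdots+\nu_i$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $A$ be the highest removable box such that $\nu\setminus A$ is $p$-regular. Each removable box above $A$ is followed by exactly $p-1$ rows which are one box shorter. So all these boxes have the same residue $e$ as $A$. The addable box in the first row has residue $e+a$, where $1\leq a\leq p-1$ is the multiplicity of $\nu_1$. The other addable boxes above $A$ have residue $e-1$. Thus Lemma \ref{lem:facts}(3) applies, and we can repeat the process until no boxes remain. A step which lowers the number of rows removes a last row of length $1$. By the description above, the step from $(p-1)j$ rows to fewer must start at $\sigma_j$.

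For (2), Frobenius reciprocity shows that $D^\nu$ is a quotient of the module induced from $S^\eta$. By Lemma \ref{lem:facts}(1), $\nu$ dominates a partition containing $\eta$.
\end{proof}

\noindent
The next lemma lets a simple module with many rows supply the colours that $M^\mu$ supplied before.

\begin{lemma}\label{lem:test}
Suppose that a matching $\pi:Y\to Y'$ has at most $k$ distinct labels, and has an adapted colouring $\kappa$ with at most $k$ colours. Let $D^\nu$ be a simple module for the symmetric group on a set containing $Y$. If $\nu$ has at least $(p-1)(2k-1)$ rows, then $\theta_\pi D^\nu\neq0$.
\end{lemma}

\begin{proof}
Put $\sigma=\sigma_{2k-1}$, whose diagram contains a $k\times k$ square. Index rows of this square by labels and columns by colours, and write each $z\in Y$ in row $q(z)$ and column $\kappa(z)$. By Lemma \ref{lem:rigid}, no box is used twice. Fill the rest of $\sigma$ with further letters from the given set. Let $\bar q$ be the word recording the row of each letter in this tableau, and let $\mathbf r$ and $\mathbf c$ be as in Lemma \ref{lem:facts}(2). By Lemma \ref{lem:branch}(1), it is enough to show that $\theta_\pi S^\sigma\neq0$.

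Let $\mathbf r_0$ be the sum of the elements of $\Stab(q)\subseteq\Sym(Y)$. This is a subgroup of the row group, so $\mathbf r=\mathbf r_0\mathbf r_1$ for a sum $\mathbf r_1$ of coset representatives. For each rearrangement $w$ of $q$, choose $g_w\in\Sym(Y)$ with $g_wq=w$, taking $g_q=1$. Then $\theta_\pi=\sum_wX_\pi(w)g_w\mathbf r_0$, and so
\[
\mathbf c\,\theta_\pi\mathbf r_1=\sum_wX_\pi(w)\,\mathbf c\,g_w\mathbf r.
\]
If $g_w\bar q$ takes the same value twice in some column, then $\mathbf c\,g_w\mathbf r=0$. Otherwise $g_w\bar q=c\bar q$ for an element $c$ of the column group. In that case $c$ fixes every letter outside $Y$, because $g_w\bar q$ and $\bar q$ agree there. So $c\in\Stab(\kappa)$ and $w=cq$, and Lemma \ref{lem:rigid} gives $X_\pi(w)=0$ unless $w=q$. Therefore $\mathbf c\,\theta_\pi\mathbf r_1=\mathbf{cr}$, which does not annihilate $S^\sigma$.
\end{proof}

\noindent
We now construct the matching. Assume that $n$ is large, and use the diagram $T=\{(x,y):0\leq x\leq y\leq n-1\}$, of shape $\rho_n$, for both factors. Put
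\[
\ell=\lceil n^{1/3}\rceil,\qquad s=26\ell,\qquad r=\lceil n/(3s)\rceil,\qquad t=n-2sr,\qquad d=\lfloor (t-s)/3\rfloor,
\]
so that $t\sim n/3$ and $d\sim n/9$. For a cell $(x,y)$ write $\delta=y-x$, and let $T_0$ be the set of cells of $T$ with $x+3\delta\leq3d$. Since $|T_0|>3d^2/2\sim N/27$, we have
\begin{equation}\label{eq:size}
|T_0|>N/30.
\end{equation}
Row $y$ of $T\setminus T_0$ consists of the cells with $0\leq x<a(y)$, where
\[
a(y)=\max\big(0,\ \min(y+1,\ \lceil 3(y-d)/2\rceil)\big).
\]
We allow empty rows with $y<0$. The function $a$ is nondecreasing, satisfies $a(y+2)\leq a(y)+3$, and equals $y+1$ for $y>3d$. We partition $T\setminus T_0$ into diagrams $T_1,\ldots,T_r$. The diagram $T_i$ consists of the $2s$ \emph{long} rows and $s$ \emph{short} rows given respectively by
\[
t+2s(i-1)\leq y<t+2si\qquad\text{and}\qquad t-s(r-i+1)\leq y<t-s(r-i).
\]
Since $t\leq sr$, the short rows of $T_i$ have length at most $\min(t,si)$.

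The matching $\pi:T\to T$ will restrict to a matching $\pi_i:T_i\to T_i$ for each $i$. On $T_0$ we use the involution
\[
u=3d-x-3\delta,\qquad v=u+\delta.
\]
For $i\geq1$, divide the rows of $T_i$ into $78$ bands of $\ell$ consecutive rows. A \emph{block} of index $j$ is the set of cells of one band with $j\ell\leq x<(j+1)\ell$. It is \emph{full} if it has $\ell^2$ cells. We make two lists of the cells of $T_i$, each going block by block. The first takes the blocks in order of increasing index, and the second in order of decreasing index. Inside a full block, take coordinates in $\{0,\ldots,\ell-1\}^2$ and number the places from $0$. In place $\xi+\ell\eta$, the first list has the cell $(\xi,\eta)$, and the second has the cell $H(\xi,\eta)$ reduced modulo $\ell$. All remaining choices are arbitrary. Let $\pi_i$ send each entry of the first list to the entry in the same position of the second.

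\begin{lemma}\label{lem:colours}
There is an integer $k=O(n^{2/3})$ such that each of $\pi_1,\ldots,\pi_r$ has at most $k$ distinct labels and an adapted colouring with at most $k$ colours.
\end{lemma}

\begin{proof}
There are at most $(3s)^2$ labels. Colour $z$ by $\pi_i(z)-Hz$. The row lengths in a band differ by at most $3\ell/2$, so each band has at most three nonempty blocks that are not full. Hence only $O(\ell^2)$ cells $z$ have $z$ or $\pi_i(z)$ in such a block.

The positions of a full block in the first list overlap the positions of at most two full blocks in the second. Fix such a pair of blocks. A cell in place $\xi+\ell\eta$ of the first goes to place $\xi'+\ell\eta'$ of the second, where the difference between the two places is constant. So $(\xi',\eta')-(\xi,\eta)$ takes at most two values. Reducing $H(\xi',\eta')$ modulo $\ell$ subtracts one of at most six vectors. Thus the pair contributes at most $12$ colours. As $|T_i|\leq3sn$, the number of colours is at most $24|T_i|/\ell^2+O(\ell^2)=O(n^{2/3})$.
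\end{proof}

\begin{lemma}\label{lem:nested}
The matching $\pi$ has the following properties.
\begin{enumerate}
\item If $z\notin T_0$, then $x(z)+u(z)>3d$.
\item If $z\in T_i$ and $z'\in T_j$, where $1\leq i<j$ and $x(z)=x(z')$, then $u(z)<u(z')$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $i\geq 1$, let $F_i(x)$ be the number of cells of $T_i$ in columns less than $x$, and put
\[
G_i(x,u)=F_i(x)+F_i(u)-|T_i|=\sum_b\varphi(b),\qquad \varphi(b)=\min(x,b)+\min(u,b)-b,
\]
where $b$ runs over the $3s$ row lengths of $T_i$. The blocks of a given index contain at most $3s\ell$ cells in total. So if $z\in T_i$ has position $m$ in the first list, then $F_i(x(z))$ is within $3s\ell$ of $m$, and $F_i(u(z))$ is within $3s\ell$ of $|T_i|-m$. Writing $x=x(z)$ and $u=u(z)$, we obtain
\begin{equation}\label{eq:curve}
|G_i(x,u)|\leq6s\ell<s^2/4.
\end{equation}

For (1), use $\varphi(b)\leq x+u-b$ on the long rows and $\varphi(b)\leq b\leq si$ on the short rows. This gives
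\[
-s^2/4<2s\big(x+u-t-2s(i-1)\big)+s^2i,
\]
and hence $x+u>t-s\geq3d$.

Every column that meets $T_i$ also meets $T_{i+1}$, so in (2) we may assume that $j=i+1$. Let $A=t+2si$ be the greatest row length of $T_i$, so that $x,u<A$. If $x$ and $u$ both exceeded $A-2s$, we would have $G_i(x,u)\geq|T_i|-8s^2\geq2st-8s^2$, contradicting \eqref{eq:curve} for large $n$. So at most one of them does. For each long row length $b=A-2s+1,\ldots,A$, it follows that
\[
\varphi(b)-\varphi(b+2s)\geq2s-(A-b).
\]
These lower bounds add up to at least $2s^2$. Each short row of $T_{i+1}$ is at most $3s/2$ longer than the corresponding row of $T_i$, and $\varphi$ is $1$-Lipschitz. Using \eqref{eq:curve} for both $z$ and $z'$, we get
\[
G_{i+1}(x,u)\leq G_i(x,u)-2s^2+3s^2/2<-s^2/4<G_{i+1}(x,u(z')).
\]
Since $G_{i+1}$ is nondecreasing in its second argument, $u<u(z')$.
\end{proof}

\noindent
The third paragraph of the next proof adapts the argument that splits off the top rows of the staircase in \cite{OAI}; see \cite[Lemma 4.2]{Slonim}.

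\begin{lemma}\label{lem:factor}
We have $\theta_\pi=\theta_{\pi_1}\theta_{\pi_2}\cdots\theta_{\pi_r}$.
\end{lemma}

\begin{proof}
Let $h$ be admissible for $\pi$. On $T_0$ we have $y+v=3d-\delta$. So if $hz\in T_0$, then
\[
x(z)+u(z)\leq y(hz)+v(hz)\leq3d,
\]
and $z\in T_0$ by Lemma \ref{lem:nested}(1). Thus $h$ preserves $T_0$. The cells $(x(z),y(hz))$ with $z\notin T_0$ therefore form a diagram with the same row and column sizes as $T\setminus T_0$. A diagram whose rows are nested is determined by these sizes: its longest row must meet every nonempty column, and we can remove that row and induct. So these cells are exactly those of $T\setminus T_0$, and the cells with $z\in T_0$ are exactly those of $T_0$. The same holds for the cells $(u(z),v(hz))$.

For $z\in T_0$, consider
\[
\delta_1=y(hz)-x(z),\qquad\delta_2=v(hz)-u(z),\qquad\delta_3=3d-y(hz)-v(hz)=\delta(hz).
\]
Their sum is $3d-x(z)-u(z)=3\delta(z)$. Hence $\delta_1^2+\delta_2^2+\delta_3^2\geq3\delta(z)^2$, with equality only if all three equal $\delta(z)$. As $z$ runs over $T_0$, each of $\delta_1,\delta_2,\delta_3$ runs over the same multiset as $\delta(z)$. So equality holds for every $z$. Then $y(hz)=y(z)$ and $\delta(hz)=\delta(z)$, which shows that $h$ fixes $T_0$ pointwise.

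Now let $U=T_1\cup\cdots\cup T_i$ and $Z=h^{-1}U$. Since $U$ is a union of rows of $T\setminus T_0$ and $\pi(U)=U$, the cells $(x(z),y(hz))$ with $z\in Z$ are exactly those of $U$, and so are the cells $(u(z),v(hz))$. Hence each of $x$ and $u$ takes the same multiset of values on $Z$ as on $U$. By Lemma \ref{lem:nested}(2), there is a real function $\psi$ such that $u(z)-\psi(x(z))$ is negative on $U$ and positive on the rest of $T\setminus T_0$. This quantity has the same sum over $Z$ as over $U$, so $Z=U$.

Thus $h=h_1\cdots h_r$, where $h_i$ is admissible for $\pi_i$. Conversely, every such product is admissible for $\pi$. The column permutations $c,c'$ which produce the word $q\circ h$ in $X_\pi$ are the products of those for the $h_i$, so the signs multiply as well.
\end{proof}

\noindent \emph{Proof of Theorem \ref{thm:modular}:}
By enlarging $C$ we can make the hypothesis vacuous for small $n$, so we assume that $n$ is large. Let $k$ be as in Lemma \ref{lem:colours}, put $K=(p-1)(2k-1)$, and choose $C$ so that $K\leq CpN^{1/3}$. Let $\Gamma_j=\Sym(T_0\cup\cdots\cup T_j)$. We claim that
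\[
\theta_{\pi_1}\cdots\theta_{\pi_j}D^\nu\neq0
\]
for every simple $\Bbbk\Gamma_j$-module $D^\nu$ with $\nu_1+\cdots+\nu_K<|T_0|$.

For $j=0$ the product is empty and the claim is clear. Let $j\geq1$. As $|\nu|\geq|T_0|$, the partition $\nu$ has more than $K$ rows, so $\theta_{\pi_j}D^\nu\neq0$ by Lemma \ref{lem:test}. This subspace is stable under $\Gamma_{j-1}$, which commutes with $\theta_{\pi_j}$. It therefore contains a simple $\Bbbk\Gamma_{j-1}$-submodule $D^\eta$. By Lemma \ref{lem:branch}(2) we have $\eta_1+\cdots+\eta_K<|T_0|$. By induction $\theta_{\pi_1}\cdots\theta_{\pi_{j-1}}D^\eta\neq0$, which proves the claim.

Taking $j=r$ and using \eqref{eq:size} and Lemma \ref{lem:factor}, we get $\theta_\pi D^\lambda\neq0$. Choose $f\in P^\lambda$ such that $\theta_\pi f$ has nonzero image in $D^\lambda$. The map
\[
S^{\rho_n}\otimes S^{\rho_n}\longrightarrow P^\lambda,\qquad X\longmapsto\sum_{g\in S_N}X(gq)\,gf
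\]
is a module homomorphism which sends $X_\pi$ to $\theta_\pi f$. Its image is not contained in the unique maximal submodule of $P^\lambda$. So it is surjective, and it splits because $P^\lambda$ is projective.

It remains to count the exceptions. For fixed $p$, the number of $p$-regular partitions of $N$ is $e^{(c_p+o(1))\sqrt N}$, where $c_p=\pi\sqrt{2(p-1)/(3p)}\geq\pi/\sqrt3$ \cite{Hagis}. A partition which fails the hypothesis is determined by its first $\lceil CpN^{1/3}\rceil$ rows, for which there are $e^{o(\sqrt N)}$ choices, and by a $p$-regular partition of size less than $29N/30$. The stated proportion follows because $c_p(1-\sqrt{29/30})>1/35$. \hfill $\square$

\medskip

\noindent \textbf{Remark:} For $p=2$, Theorem \ref{thm:modular} reduces the conjecture of \cite{BBS} to partitions with more than $N/30$ boxes in their first $O(N^{1/3})$ rows. We have not settled that case, since Lemma \ref{lem:test} needs many rows. For those partitions, Theorem \ref{thm:main} shows that $P^\lambda$ is a summand after tensoring with the two-part permutation module $M^\mu$.

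\end{document}
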